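\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ou}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\dx}{\partial_x}
\newcommand{\dy}{\partial_y}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Lloc}{L^1_{\mathrm{loc}}}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\title{The kinetic/fluid coupling for the Perthame--Tadmor model: arbitrary data and optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\bf Abstract:} We study the Perthame--Tadmor equation with collision frequency $1/\eps$ on one side of an interface and $1$ on the other. For the Burgers flux in one dimension, Vasseur derived a coupled kinetic/fluid system as the limit $\eps\to0$, for two special classes of initial data. We prove the convergence for all initial data, in any dimension, for any smooth nondegenerate flux and any $C^2$ interface. The traces and the kinetic layer converge strongly. In Vasseur's setting, we show that the error is $O(\sqrt\eps)$ for data of bounded variation, and that this rate is optimal.
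\vskip0.3cm
\noindent{\bf MSC-class: 82C40, 35L65, 35B25}

\section{Introduction}

A gas which is near equilibrium in one region and rarefied in another is usually computed with a fluid model in the first region and a kinetic model in the second. One then has to choose conditions at the interface. An unambiguous way to find them is to use the kinetic equation everywhere, and to let the mean free path vanish on one side only. The difficulty is that the particles sent back to the kinetic region are produced in a thin layer, where a shock may be trapped.

We study this limit for the model of Perthame and Tadmor \cite{PT}. Fix $L>0$ and set
\[
I=(-L,L),\qquad \K=\{g\in L^1(I):\ 0\le\sign(\xi)g(\xi)\le1\},
\]
\[
M(u)(\xi)={\bf 1}_{\{\xi<u\}}-{\bf 1}_{\{\xi<0\}},\qquad \M g=M\Big(\int_I g\,d\xi\Big).
\]
The flux $A\in C^3(\R;\R^d)$ satisfies $A(0)=0$, and $a=A'$ satisfies the usual nondegeneracy condition
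\begin{equation}\label{nd}
|\{\xi:\ \tau+\zeta\cdot a(\xi)=0\}|=0\qquad\mbox{for all }(\tau,\zeta)\ne0.
\end{equation}
The fluid region is an open set $\Omega\subset\R^d$ of class $C^2$, with boundary $\Gamma$ and inward normal $\nu$. The kinetic region is $\Omega_-=\R^d\setminus\overline\Omega$. We consider
\begin{equation}\label{bgk}
\dt f_\eps+a(\xi)\cdot\nabla_xf_\eps=\alpha_\eps(x)(\M f_\eps-f_\eps),\qquad f_\eps(t=0)=f^0_\eps,
\end{equation}
where $\alpha_\eps=1$ in $\Omega_-$ and $\alpha_\eps=1/\eps$ in $\Omega$. All kinetic data and solutions take their values in $\K$.

Write $b=a(\xi)\cdot\nu(z)$ for $z\in\Gamma$. The limit problem has three unknowns: an entropy solution $u$ with $|u|\le L$, a kinetic density $f$, and a layer $F(t,z,y,\xi)$ with $y\ge0$. They satisfy
\begin{equation}\label{fluid}
\left\{\begin{array}{l}
\dt u+\mathrm{div}A(u)=0\ \mbox{ in }\R^+\times\Omega,\qquad u(t=0)=u^0,\\[1mm]
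A(u)\cdot\nu=\int_I bF\,d\xi\ \mbox{ on }\R^+\times\Gamma,
\end{array}\right.
\end{equation}
\begin{equation}\label{kin}
\left\{\begin{array}{l}
\dt f+a\cdot\nabla_xf=\M f-f\ \mbox{ in }\R^+\times\Omega_-,\qquad f(t=0)=f^0,\\[1mm]
f=F(y=0)\ \mbox{ on }\R^+\times\Gamma,\mbox{ for }b<0,
\end{array}\right.
\end{equation}
and, for almost every $(t,z)$, with $g=f(t,z,\cdot)$ and $k=u(t,z)$,
\begin{equation}\label{layer}
\left\{\begin{array}{l}
b\,\dy F=\M F-F,\qquad F(y=0)=g\ \mbox{ for }b>0,\\[1mm]
\int_I b\,(F(y)-M(c))^+\,d\xi\ge0\quad\mbox{for }y\ge0,\ k\le c\le L,\\[1mm]
\int_I b\,(M(c)-F(y))^+\,d\xi\ge0\quad\mbox{for }y\ge0,\ -L\le c\le k.
\end{array}\right.
\end{equation}
The two inequalities replace the matching condition $F(\infty)=M(k)$, which can fail. They say that the waves joining the end state of the layer to $k$ have nonnegative speeds, in the spirit of Dubois and LeFloch \cite{DL}.

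We call {\it Burgers case} the situation $d=1$, $\Omega=(0,\infty)$, $A(u)=u^2/2$. It was studied by Vasseur \cite{V}, whose paper is our starting point. In that case (\ref{fluid})--(\ref{layer}) is exactly his system, in which $u$ obeys the condition of Bardos, Leroux and N\'ed\'elec \cite{BLN} (see Section \ref{seclayer}). He classified the layers into relaxation layers and shock layers, and showed that the system is well posed. He proved the convergence of (\ref{bgk}) when, for some $u^+>0$, one of the following holds \cite[Theorem 2]{V}:
\begin{itemize}
\item $f^0_\eps\ge M(u^+)$ for $x<0$, and $f^0_\eps\ge M(-u^+)$ for $x>0$;
\item $f^0$ is supported in $\xi\le u^+-\eta$ for $x<0$, and $f^0=M(-u^+)$ for $x>0$.
\end{itemize}
Each hypothesis fixes the type of the layer for all time, and the convergence of the layer is obtained under the second one only. We remove these hypotheses, so that shocks may reach the interface, stick to it and leave it in an arbitrary way. We also find the exact rate of convergence in the Burgers case.

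Boundary value problems for this model were considered by Nouri, Omrane and Vila \cite{NOV} and by Tidriri \cite{T}, without the layer. After \cite{V}, Coquel, Jin, Liu and Wang \cite{CJLW} justified the analogous limit for the Jin--Xin system, in a setting where the characteristic speed does not vanish. Error estimates for such couplings are available for linear systems: see Jin, Liu and Wang \cite{JLW}, Huang, Li and Zhou \cite{HLZ}, and, on networks, Klar and Zhou \cite{KZ}. For the viscous approximation of nonlinear boundary value problems, Droniou, Imbert and Vovelle \cite{DIV} obtained the rate $\eps^{1/3}$. We know of no earlier rate for (\ref{bgk}).

Several ideas below are borrowed. Comparing approximate solutions with stationary profiles is the method of Andreianov, Karlsen and Risebro \cite{AKR} for discontinuous fluxes (see \cite{AS} for boundary conditions). Lemma \ref{rigid} is an abstract form of the uniqueness argument for layers in \cite{V}. We apply it to the weak limit of the error, which makes the blow-up and the Liouville lemma of \cite{V} unnecessary. The monotone construction of layers and the existence of shock profiles go back to Golse \cite{G}. The error estimate uses the front tracking of Dafermos \cite{D}, with profiles inserted at the shocks as in Bressan and Yang \cite{BY}.

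\section{Statement of the results}

We write $\|g\|=\int_I|g|\,d\xi$ and $\bar a=\sup_I|a|$. We denote by $B_t$ a ball with fixed center and radius $R-\bar at$.

\begin{theo}\label{thwp}
For all measurable $f^0:\Omega_-\to\K$ and $u^0:\Omega\to[-L,L]$, the problem (\ref{fluid})--(\ref{layer}) has a unique solution $(f,u,F)$. For two solutions, the quantity
\[
\int_{\Omega_-\cap B_t}\|f_1(t)-f_2(t)\|\,dx+\int_{\Omega\cap B_t}|u_1(t)-u_2(t)|\,dx
\]
is nonincreasing in $t\ge0$.
\end{theo}

Set $u_\eps=\int f_\eps\,d\xi$ and $F_\eps(t,z,y,\xi)=f_\eps(t,z+\eps y\nu(z),\xi)$.

\begin{theo}\label{thlim}
Assume that $f^0_\eps\to f^0$ in $\Lloc(\Omega_-\times I)$, and that $\int f^0_\eps\,d\xi\rightharpoonup u^0$ weakly-$*$ in $L^\infty(\Omega)$. Let $(f,u,F)$ be given by Theorem \ref{thwp}. Then, strongly in $\Lloc$,
\[
f_\eps\to f\ \mbox{ in }\R^+\times\Omega_-\times I,\qquad f_\eps\to M(u)\ \mbox{ in }\R^+\times\Omega\times I,
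\]
\[
f_\eps\to F(y=0)\ \mbox{ on }\R^+\times\Gamma\times I,\qquad F_\eps\to F\ \mbox{ in }\R^+\times\Gamma\times\R^+\times I.
\]
\end{theo}

In particular, the theorem applies to every datum independent of $\eps$. In the first class of \cite{V} no particle returns to the kinetic region in the limit, and weak convergence of the data is enough on both sides. This is special to such situations.

\begin{prop}\label{propweak}
In the Burgers case, there are $\eps_n\to0$ and data $f^0_n\rightharpoonup f^0$, all equal to $M(-L)$ for $x>0$, such that $f_{\eps_n}$ does not converge in $\{x<0\}$, even weakly, to the solution of the limit problem with data $(f^0,-L)$.
\end{prop}

We turn to the rate in the Burgers case. Fix $R,T>0$, take $f^0_\eps=f^0$ and $u^0=\int f^0\,d\xi$, and set
\[
E_\eps(f^0)=\sup_{0\le t\le T}\Big(\int_{-R}^0\|f_\eps(t)-f(t)\|\,dx+\int_0^R|u_\eps(t)-u(t)|\,dx\Big).
\]
We denote by $\TV(f^0)$ the total mass of $\dx f^0$ on $\R\times I$. The datum need not be at equilibrium.

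\begin{theo}\label{thrate}
Consider the Burgers case.

\noindent(a) If $\TV(f^0)\le K$, then $E_\eps(f^0)\le C\sqrt\eps$, with $C=C(K,L,R,T)$.

\noindent(b) There are $K,c>0$ such that $\sup_{\TV(f^0)\le K}E_\eps(f^0)\ge c\sqrt\eps$ for all small $\eps$. Moreover, for every positive function $\omega(\eps)\to0$, there is one datum of bounded variation for which $E_\eps(f^0)/(\omega(\eps)\sqrt\eps)$ is unbounded as $\eps\to0$.
\end{theo}

The rate has the following interpretation. A shock which returns a small flux $j$ to the kinetic region sits at a distance of order $\eps\log(1/j)$ from the interface. It needs a time $\eps/j$ to adjust to a relative change of $j$ of order one. A flux of bounded variation can oscillate with amplitude $j$ and period $j$, and the layer stops following it when $j\sim\sqrt\eps$.

All these results rest on the solution of the layer problem. For a unit vector $\nu$, set $b=a\cdot\nu$, $B=A\cdot\nu$, and
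\[
q(k,c)=\int_Ib\,|M(k)-M(c)|\,d\xi=\sign(k-c)(B(k)-B(c)).
\]
By (\ref{nd}), $b\neq0$ almost everywhere. The flux $\int bF\,d\xi$ of a layer does not depend on $y$.

\begin{prop}\label{proplayer}
For all $\nu$, $g\in\K$ and $k\in[-L,L]$, the problem (\ref{layer}) has a unique solution $F=\F(\nu,g,k)$. It is nondecreasing in $g$ and in $k$. For each $y$, $F(y)\in L^1(I)$ depends continuously on $(\nu,g,k)$. If two solutions $F_i=\F(\nu,g_i,k_i)$ have fluxes $B(k_i)$, then
\begin{equation}\label{dissip}
\int_Ib\,|F_1(0)-F_2(0)|\,d\xi\ge q(k_1,k_2).
\end{equation}
\end{prop}

\section{Preliminary results}

For $g,g_1,g_2\in\K$ and $|c|\le L$ we have
\begin{gather}
\|(\M g_1-\M g_2)^+\|=\Big(\int(g_1-g_2)\,d\xi\Big)^+\le\|(g_1-g_2)^+\|,\label{contr}\\
|g-M(c)|=\sign(\xi-c)\,(g-M(c)),\label{affine}\\
\int\xi\,(g-\M g)\,d\xi\ge\tfrac14\|g-\M g\|^2.\label{ent}
\end{gather}
The first two relations follow from the definitions. By (\ref{affine}), the left side of (\ref{ent}) equals $\int|\xi-u||g-\M g|\,d\xi$, where $u=\int g\,d\xi$. So (\ref{ent}) follows from
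\begin{equation}\label{bath}
\|p\|^2\le4\int|\xi-u||p|\,d\xi\qquad\mbox{for }|p|\le1,\ u\in\R.
\end{equation}
This holds because, for a given $\|p\|$, the right side is smallest when $|p|$ is the indicator function of an interval centered at $u$.

The next lemma is standard (see \cite{P}). Traces are taken along characteristics.

\begin{lemm}\label{kato}
Let $\Ou$ be $\R^d$ or an open set of class $C^2$ with outward normal $n$, and let $\alpha(x)\ge0$ be bounded. Given initial and incoming data, the equation $\dt f+a\cdot\nabla f=\alpha(\M f-f)$ has a unique solution in $\Ou$, and it is nondecreasing in the data. Let $\psi$ be bounded, with $|\int\psi\,d\xi|\le L$, and assume that its residual $\mu=\dt\psi+a\cdot\nabla\psi-\alpha(\M\psi-\psi)$ is a measure. Then
\begin{multline*}
\int_{\Ou\cap B_t}\|(f-\psi)(t)\|\,dx+\int_0^t\!\int_{\partial\Ou\cap B_s}\int_Ia\cdot n\,|f-\psi|\\
\le\int_{\Ou\cap B_0}\|(f-\psi)(0)\|\,dx+|\mu|\big((0,t]\times(\Ou\cap B_0)\times I\big).
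\end{multline*}
\end{lemm}
\noindent{\bf Proof.} Start from $f_0=M(-L)$ and solve $\dt f_{i+1}+a\cdot\nabla f_{i+1}=\alpha(\M f_i-f_{i+1})$. By Duhamel's formula the sequence increases and stays in $\K$, so it converges to a solution. For $p=f-\psi$, the chain rule along characteristics gives
\[
(\dt+a\cdot\nabla)|p|\le\alpha(|\M f-\M\psi|-|p|)+|\mu|.
\]
Since $\|\M f-\M\psi\|\le\|p\|$, Green's formula gives the estimate. The same computation with $p^+$ gives the comparison principle.\qed

We use three results from the literature, the first two under (\ref{nd}).
\begin{itemize}
\item {\it Averaging} \cite{LPT,P}. Let $\K$-valued functions $f_i$ solve $\dt f_i+a\cdot\nabla f_i=\partial_\xi m_i$ in an open set of $(t,x)$, where the $m_i$ are locally uniformly bounded measures. Then $\int f_i\,d\xi$ is relatively compact in $\Lloc$.
\item {\it Strong traces} \cite{Vtr}. A bounded entropy solution has a trace, attained in $\Lloc$, on each $C^2$ part of the boundary of its space-time domain. This gives a meaning to $u(t,z)$ for $z\in\Gamma$, and shows that $u\in C([0,\infty);\Lloc)$.
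\item {\it Kruzhkov's inequality} \cite{Kr}. Two bounded entropy solutions satisfy
\[
\dt|u_1-u_2|+\mathrm{div}\,[\sign(u_1-u_2)(A(u_1)-A(u_2))]\le0.
\]
\end{itemize}

\section{Study of the layer}\label{seclayer}

The following lemma gives both the uniqueness of the layer and its convergence.

\begin{lemm}\label{rigid}
Let $W\ge0$ and $S$ be bounded functions on $\R^+\times I$ such that
\[
b\,\dy W=S-W,\qquad \|S^+(y)\|\le\|W(y)\|\quad\mbox{for almost every }y.
\]
Then $E(y)=\int bW\,d\xi$ is nonincreasing. If $W(0)=0$ on $\{b>0\}$ and $E(\infty)\ge0$, then $W\equiv0$.
\end{lemm}
\noindent{\bf Proof.} We have $E'\le-\|S^-\|$. Under the additional hypotheses $E(0)\le0\le E(\infty)$. Hence $E\equiv0$, $W(0)=0$ and $S\ge0$. Where $b<0$, this gives $|b|\dy W\le W$, so that $W=0$. Then $E\equiv0$ forces $W=0$ where $b>0$.\qed

If $F_1,F_2$ solve the layer equation, then by (\ref{contr}) the lemma applies to $W=(F_1-F_2)^+$, with $S={\bf 1}_{\{F_1>F_2\}}(\M F_1-\M F_2)$. In particular, the integrals in (\ref{layer}) are nonincreasing in $y$.

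\medskip\noindent{\bf Proof of Proposition \ref{proplayer}.}

\step{(i) Compactness.} Let $F_i$ solve the first line of (\ref{layer}) on $(0,Y_i)$, with $Y_i\to\infty$, $\nu_i\to\nu$ and $g_i\to g$ in $L^1$. We have
\[
\|F_i(y)-F_i(y')\|\le\int_I\min(1,|y-y'|/|b_i|)\,d\xi.
\]
Since $b_i\to b\ne0$ almost everywhere, the densities $\int F_i\,d\xi$ are equicontinuous, and a subsequence converges locally uniformly. We use Duhamel's formula from $y=0$ for $b>0$, and from $y=Y_i$ for $b<0$. It shows that $F_i(y)$ converges in $L^1(I)$ for every $y$, and that the limit solves the first line of (\ref{layer}).

\step{(ii) Existence.} On $(0,Y)$, prescribe $F(0)=g$ for $b>0$ and $F(Y)=M(k)$ for $b<0$. The monotone iteration of Lemma \ref{kato} gives a solution. At $y=Y$, the integrands in (\ref{layer}) vanish where $b<0$. So the inequalities hold at $y=Y$, and by monotonicity on $[0,Y]$. We then let $Y\to\infty$.

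\step{(iii) Comparison.} Multiplying the equation by $\xi$ and using (\ref{ent}), we find for every layer
\begin{equation}\label{L2}
\int_0^\infty\|F-\M F\|^2\,dy<\infty.
\end{equation}
So for two solutions $F_1,F_2$, there is a sequence $y\to\infty$ along which $F_1\to M(m_1)$ and $F_2\to M(m_2)$. Assume that $g_1\le g_2$ and $k_1\le k_2$, and take $W=(F_1-F_2)^+$. If $m_1\le m_2$, then $E(\infty)=0$. Otherwise $E(\infty)=B(m_1)-B(m_2)$, and (\ref{layer}) gives
\[
B(m_1)\ge B(c)\ \mbox{ if }k_1\le c<m_1,\qquad B(c)\ge B(m_2)\ \mbox{ if }m_2<c\le k_2.
\]
If $m_2\ge k_1$, use the first inequality with $c=m_2$. If $m_1\le k_2$, use the second with $c=m_1$. In the remaining case, use both with $c=k_1$. We always get $E(\infty)\ge0$, so $F_1\le F_2$ by Lemma \ref{rigid}. Uniqueness follows, and together with (i) it gives the continuity.

\step{(iv) Proof of (\ref{dissip}).} When $F_i$ has flux $B(k_i)$, the identity $|p|=2p^+-p$ turns the inequalities of (\ref{layer}) into $\int b|F_i(y)-M(c)|\,d\xi\ge q(k_i,c)$, for all $c$. Hence $q(m_i,c)\ge q(k_i,c)$, and
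\[
\int b\,|F_1(0)-F_2(0)|\,d\xi\ge q(m_1,m_2)\ge q(k_1,m_2)\ge q(k_1,k_2).
\]
This completes the proof.\qed

\noindent{\bf The Burgers case.} Here we drop $\nu$, and set
\[
\|p\|_*=\int|\xi||p|\,d\xi,\qquad v=\Big(2\int_0^L\xi g\,d\xi\Big)^{1/2}.
\]
By \cite[Proposition 3]{V}, a layer with datum $g$ and flux $V\le L^2/2$ exists exactly when $V\ge v^2/2$, and it is unique. If $V=v^2/2$, it vanishes for $\xi<0$ and tends to $M(v)$ (relaxation layer). If $V>v^2/2$, it tends to $M(-\sqrt{2V})$ (shock layer).

Let $V=k^2/2$. The inequalities of (\ref{layer}) only have to be checked on the end state $M(m)$, where $m=\pm k$. They hold if $m=k$ or $m=-k>0$, and they fail at $c=0$ if $m=-k<0$. Therefore
\begin{equation}\label{bln}
\F(g,k)\mbox{ has flux }k^2/2\quad\Longleftrightarrow\quad k=v\ \mbox{ or }\ k\le-v.
\end{equation}
This is the condition of \cite{BLN} with datum $v$. So (\ref{fluid})--(\ref{layer}) is the system of \cite{V}.

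\section{Well-posedness of the limit problem}

We first solve (\ref{fluid}), (\ref{layer}) for a given incoming datum $g(t,z,\xi)$. We denote by $H$ the outgoing trace, that is, the restriction of $F(y=0)$ to $b<0$. The solution is obtained as a hydrodynamical limit, and this is also the main step toward Theorem \ref{thlim}.

\begin{prop}\label{propfluid}
For any $(u^0,g)$, the problem (\ref{fluid}), (\ref{layer}) has a unique solution $(u,F)$. Two solutions satisfy
\begin{equation}\label{stab}
\int_{\Omega\cap B_t}|u_1-u_2|(t)\le\int_{\Omega\cap B_0}|u_1^0-u^0_2|+\int_0^t\!\int_{\Gamma\cap B_s}\int_Ib\,|F_1-F_2|(y=0).
\end{equation}
Let $\phi_\eps$ solve (\ref{bgk}) in $\Omega$, with incoming data $g_\eps\to g$ in $\Lloc$ and with $\int\phi_\eps(0)\,d\xi\rightharpoonup u^0$. Let $F_\eps=\phi_\eps(t,z+\eps y\nu(z),\xi)$. Then $\phi_\eps\to M(u)$, $F_\eps\to F$ and $F_\eps(y=0)\to F(y=0)$ in $\Lloc$.
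\end{prop}
\noindent{\bf Proof.} Kruzhkov's inequality, the strong traces and (\ref{dissip}) give (\ref{stab}), hence the uniqueness. It is therefore enough to show that any sequence $\eps\to0$ has a subsequence along which we have convergence to a solution.

\step{(i) The interior.} We have $\M\phi_\eps-\phi_\eps=\eps\partial_\xi m_\eps$, with $m_\eps\ge0$ vanishing at $\xi=\pm L$. Multiplying the equation by $\xi$ shows that $m_\eps$ is locally bounded in $L^1$. By (\ref{ent}) and averaging, $\phi_\eps\to M(u)$ along a subsequence. For every $c$,
\begin{equation}\label{kru}
\dt\|\phi_\eps-M(c)\|+\mathrm{div}\int a\,|\phi_\eps-M(c)|\,d\xi\le0.
\end{equation}
So $u$ is an entropy solution. By conservation of mass, its trace at $t=0$ is $u^0$. Let $k(t,z)$ be its trace on $\Gamma$, and define $F=\F(\nu,g,k)$, which is measurable by Proposition \ref{proplayer}. We do not know yet that its flux $V(t,z)$ equals $B(k)$.

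Extracting again, let $\overline F$, $W$ and $W_0$ be the weak-$*$ limits of $F_\eps$, $|F_\eps-F|$ and $|F_\eps-F|(y=0)$. Note that $W_0=0$ for $b>0$.

\step{(ii) An equation for $W$.} Let $\varrho(x)$ be the distance to $\Gamma$ and $\pi(x)$ the projection on $\Gamma$. Near a compact part of $\Gamma$ they are $C^1$, and $\nabla\varrho=\nu\circ\pi$. We use the variables $z=\pi(x)$ and $y=\varrho(x)/\eps$. For a fixed $C^1$ function $\varphi$ of $(t,z,y)$ we have, on bounded sets,
\begin{equation}\label{chv}
\eps(\dt+a\cdot\nabla_x)\varphi=b\,\dy\varphi+O(\eps),\qquad dx=\eps(1+O(\eps))\,dz\,dy.
\end{equation}
Mollify $F$ first in $y$, with a one-sided kernel, and then in $(t,z)$ at a much finer scale. This gives $\K$-valued functions $F^i$, of class $C^1$ in $(t,z,y)$ uniformly in $\xi$, such that in $\Lloc$
\[
F^i\to F,\qquad F^i(y=0)\to F(y=0),\qquad b\,\dy F^i-\M F^i+F^i\to0.
\]
Let $i=i(\eps)\to\infty$ so slowly that the error in (\ref{chv}) for $\varphi=F^i$ still tends to $0$. Then $p_\eps=F_\eps-F^i$ satisfies
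\[
\eps(\dt+a\cdot\nabla_x)|p_\eps|=S_\eps-|p_\eps|+o(1),\qquad S_\eps=\sign(p_\eps)(\M F_\eps-\M F^i),
\]
where $o(1)$ is meant in $\Lloc(dt\,dz\,dy\,d\xi)$. Since $\|S_\eps\|\le\|p_\eps\|$, a weak limit $S$ of $S_\eps$ satisfies $\|S\|\le\|W\|$. By Green's formula and (\ref{chv}), every test function $\varphi(t,z,y,\xi)$ satisfies
\[
\int\big(bW\dy\varphi+(S-W)\varphi\big)+\int_{\{y=0\}}bW_0\varphi=0.
\]
So for almost every $(t,z)$ we have $b\,\dy W=S-W$ and $W(0)=W_0$.

\step{(iii) From the layer to the fluid trace.} Test (\ref{kru}) against $\varphi(t,\pi(x))\chi(\varrho/\eps)\zeta(\varrho/r)$. Here $\varphi\ge0$, $\chi$ increases from $0$ to $1$ with $\chi'$ compactly supported in $(0,\infty)$, and $\zeta\geq0$ is a cutoff equal to $1$ near $0$. By (\ref{affine}), $|F_\eps-M(c)|\rightharpoonup|\overline F-M(c)|$. Let $\eps\to0$, and then $r\to0$ using the strong trace. Since $\varphi$ and $\chi'$ are arbitrary, we get
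\begin{equation}\label{bridge}
\int b\,|\overline F(y)-M(c)|\,d\xi\ge q(k,c).
\end{equation}
The triangle inequality also gives $\big|W-|\overline F-M(c)|\big|\le|F-M(c)|$. By continuity in $c$, both inequalities hold for all $c$ outside one null set.

\step{(iv) Conclusion.} Choose $c=\int F(y)\,d\xi$ in these two inequalities. Then
\begin{align*}
\int bW(y)\,d\xi&\ge\int b\,|\M F(y)-M(k)|\,d\xi-\bar a\|F-\M F\|(y)\\
&\ge\int b\,|F(y)-M(k)|\,d\xi-2\bar a\|F-\M F\|(y).
\end{align*}
The last integral is the sum of the two integrals of (\ref{layer}) for $c=k$. They are nonnegative, and their difference is $V-B(k)$. With (\ref{L2}), we obtain $E(\infty)\ge|V-B(k)|$. Lemma \ref{rigid} now gives $W=0$, and hence $W_0=0$ and $V=B(k)$.\qed

\noindent{\bf Proof of Theorem \ref{thwp}.} Add (\ref{stab}) to the estimate of Lemma \ref{kato} in $\Omega_-$. The terms on $\Gamma$ cancel. This gives the contraction and the uniqueness.

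For the existence, start from $H_0=M(-L)$. Given $H_i$, solve (\ref{kin}) with incoming datum $H_i$, and let $g_i$ be the trace of the solution for $b>0$. Let $H_{i+1}$ be the outgoing trace given by Proposition \ref{propfluid} for $(u^0,g_i)$. The map $H_i\mapsto g_i$ is nondecreasing. So is $g_i\mapsto H_{i+1}$, as a limit of nondecreasing maps. Hence the sequences increase, and they converge in $\Lloc$. Both maps are continuous, by Lemma \ref{kato} and (\ref{stab}). The limit is therefore a fixed point, which provides a solution.\qed

\section{Asymptotic limit}

\noindent{\bf Proof of Theorem \ref{thlim}.} Let $\phi_\eps$ solve (\ref{bgk}) in $\Omega$, with initial datum $f^0_\eps$ and with the trace of $f$ as incoming datum. By Proposition \ref{propfluid}, its trace on $\Gamma$ converges to $F(y=0)=f$. Apply Lemma \ref{kato} to $f_\eps-f$ in $\Omega_-$ and to $f_\eps-\phi_\eps$ in $\Omega$, and add the results:
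\[
\int_{\Omega_-\cap B_t}\|(f_\eps-f)(t)\|\le\int_{\Omega_-\cap B_0}\|f^0_\eps-f^0\|+\int_0^t\!\int_{\Gamma\cap B_0}\int_I|b||\phi_\eps-f|.
\]
So $f_\eps\to f$ in $\Omega_-$. Now test the equation for $|f_\eps-f|$ in $\Omega_-$ against $\varphi(t,x)\,a\cdot\nu(\pi(x))$, where $\varphi$ is a cutoff near $\Gamma$. This bounds the integral of $\varphi b^2|f_\eps-f|$ on $\Gamma$ by a local $L^1$ norm of $f_\eps-f$. So the traces converge, and Proposition \ref{propfluid} applies to $f_\eps$ itself.\qed

\noindent{\bf Proof of Proposition \ref{propweak}.} In the Burgers case, dividing $x$, $\xi$ and $u$ by the same constant lets us choose $L$. Take $L=1$, and for $x<0$ set
\[
f^0_n=M(1){\bf 1}_{\{\sin(nx/\xi)<0\}}\rightharpoonup f^0=\tfrac12M(1).
\]
Let $f^n$ and $f$ be the corresponding solutions of the limit problem. By Theorem \ref{thlim}, we can choose $\eps_n$ such that $f_{\eps_n}-f^n\to0$ in $\Lloc$. Assume that $f^n\rightharpoonup f$. Since the transport derivatives are bounded, the traces converge weakly too.

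By (\ref{bln}) and uniqueness, $u\equiv-1$ in all these solutions. Let $\mathcal H(g)$ be the outgoing trace of $\F(g,-1)$. By (\ref{dissip}), $\mathcal H$ is a contraction for $\|\cdot\|_*$. For $\xi>0$, the traces of $f^n$ and $f$ differ by at most $t$ from ${\bf 1}_{\{\sin nt>0\}}$ and $1/2$. Letting $n\to\infty$ and then $t\to0$, we find
\[
\mathcal H(\tfrac12M(1))=\tfrac12\big(\mathcal H(M(1))+\mathcal H(0)\big)=-\tfrac12\qquad\mbox{on }(-1,0).
\]
But the layer $\F(\frac12M(1),-1)$ is positive for $\xi>0$, so its density satisfies $U(y)>-1$ for all $y$. Thus
\[
\mathcal H(\tfrac12M(1))(\xi)=-\int_0^\infty|\xi|^{-1}e^{-y/|\xi|}{\bf 1}_{\{U(y)<\xi\}}\,dy
\]
tends to $0$ as $\xi\to-1$. This is a contradiction.\qed

\section{Rate of convergence}

This section contains the proof of Theorem \ref{thrate}. We take $L=1$ until Section \ref{seclow}. The upper bound comes from an approximate solution in which the layer changes $O(\eps^{-1/2})$ times. Each change may cost only $O(\eps)$ on average. So we must locate a trapped shock to within $O(\eps)$, although its distance to the interface can be of order $\eps\log(1/\eps)$. We write
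\[
\Sigma^{u_l,u_r}_X(y)=M(u_l){\bf 1}_{\{y<X\}}+M(u_r){\bf 1}_{\{y>X\}}.
\]

\subsection{Approximate layers and shock profiles}

Let $0<h\le1$. We call {\it $\delta$-layer} a function $f:\R^+\to\K$ which tends to $M(-h)$ at infinity, and whose residual $\xi\dy f-\M f+f$ is a measure of mass at most $\delta$. We set
\[
u=\int f\,d\xi,\qquad\rho^\pm=\int_{\pm\xi>0}|f|\,d\xi,\qquad J^\pm=\int_{\pm\xi>0}\xi f\,d\xi\in[0,\rho^\pm].
\]
The {\it position} of $f$ is $X=\inf\{y:J^-(y)\ge h^2/4\}$. Integrating over $\pm\xi>0$ gives, up to measures of total mass $\delta$,
\begin{equation}\label{J}
(J^-)'=-(J^+)'=\min(\rho^+,\rho^-)\ge\min(J^+,J^-).
\end{equation}

\begin{lemm}\label{thin}
A $\delta$-layer satisfies
\begin{align*}
&J^-(y)\le\tfrac{h^2}4e^{y-X}+2\delta&&\mbox{for }y<X,\\
&\|f(y)-M(h)\|_*\le C(e^{-y}+e^{y-X}+\delta)&&\mbox{for }y<X,\\
&\|f(y)-M(-h)\|_*\le C(h^2e^{X-y}+\delta)&&\mbox{for }y>X.
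\end{align*}
A relaxation layer satisfies $\|\F(g,v)(y)-M(v)\|_*\le e^{-y}$.
\end{lemm}
\noindent{\bf Proof.} We have $|J^++J^--h^2/2|\le\delta$. So $\min(J^+,J^-)$ is at least $J^--\delta$ for $y<X$, and at least $J^+-3\delta$ for $y>X$. Integrating (\ref{J}) gives the first inequality, and $J^+\le\frac{h^2}4e^{X-y}+C\delta$ for $y>X$.

By (\ref{ent}), $u^2\le h^2+2\delta$. So $\M f=0$ for $\xi^2>h^2+2\delta$, and Duhamel's formula gives
\[
\int_h^1\xi f\,d\xi\le\tfrac12e^{-y}+2\delta,\qquad\int_{-1}^{-h}\xi f\,d\xi\le2\delta.
\]
The flux relation implies $\|f-M(h)\|_*\le2J^-+2\int_h^1\xi f\,d\xi+\delta$, and the symmetric bound for $M(-h)$. This gives the next two inequalities. For a relaxation layer the same computation applies, with $h=v$, $J^-=0$ and $\delta=0$.\qed

We now recover a shock profile, with the properties we need. Let $c_i=1-1/i$ and $F_i=\F(M(c_i),-1)$. By Proposition \ref{proplayer}, $F_i\le\F(M(c_i),c_i)=M(c_i)$. Hence, for $y\geq0$,
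\[
F_i(y+\cdot)=\F(F_i(y),-1)\le F_i.
\]
Also $F_i\to\F(M(1),-1)=M(1)$, so the positions $X_i$ tend to infinity. By the compactness argument of Section \ref{seclayer}, a subsequence of $F_i(X_i+\cdot)$ converges to a solution $G$ of $\xi\dy G=\M G-G$ on $\R$. It is nonincreasing in $y$, and
\begin{equation}\label{decay}
\|G(y)-\Sigma_0^{1,-1}(y)\|^2\le4\|G(y)-\Sigma^{1,-1}_0(y)\|_*\le Ce^{-|y|}.
\end{equation}
Let $U=\int G\,d\xi$, and fix $y_1>0$ such that $U\ge1/2$ on $(-\infty,-y_1]$. Let $\J$ be the function $J^-$ of $G$. Then $\J(0)=1/4$. Duhamel's formula gives $0<\J<1/2$, and (\ref{J}) gives $\J'\ge\min(\J,\frac12-\J)$. Define $\Xi(r)$ by $\J(-\Xi(r))=r$ for $0<r\le1/4$, and $\Xi(r)=0$ for $r\ge1/4$. Then
\begin{equation}\label{Xi}
|\Xi(r)-\Xi(r')|\le|\log(r/r')|.
\end{equation}

Extend $G$ by $0$ for $|\xi|>1$. The shock from $\sigma+h$ to $\sigma-h$ has the profile
\[
G^{\sigma,h}(y,\xi)=M(\sigma)(\xi)+G\Big(\frac yh,\frac{\xi-\sigma}h\Big),\qquad U^{\sigma,h}(y)=\sigma+hU(y/h).
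\]
It solves $(\xi-\sigma)\dy G^{\sigma,h}=\M G^{\sigma,h}-G^{\sigma,h}$. For $Y\ge1$ and end states in $[-1,1]$,
\begin{equation}\label{lip}
\int_{-Y}^Y\|G^{\sigma,h}-G^{\sigma',h'}\|\,dy\le CY(|\sigma-\sigma'|+|h-h'|).
\end{equation}
Indeed, by Duhamel's formula the left side is at most
\[
\int_0^\infty e^{-\tau}\int_{|y|\le Y+2\tau}|U^{\sigma,h}(y)-U^{\sigma',h'}(y+\tau(\sigma'-\sigma))|\,dy\,d\tau.
\]
Since $U$ is monotone, the translation costs $C\tau|\sigma-\sigma'|$, and $\int|U(y/h)-U(y/h')|\,dy=|h-h'|\int|U+\sign(y)|\,dy$.

For a function $\beta\ge0$, define
\[
\Lambda[\beta]=\int_0^\infty\int_0^{\beta(y)}e^{-y/\zeta}\,d\zeta\,dy.
\]
By Duhamel's formula, an exact layer has outgoing flux $J^-(0)=\Lambda[u^-]$, where $u^-=\max(-u,0)$. In particular,
\[
\Lambda[\beta_X]=h^2\J(-X/h)\qquad\mbox{for }\beta_X(y)=\big(U^{0,h}(y-X)\big)^-.
\]
Let $z\ge2$. By (\ref{decay}), $U^-(y)\ge1-\frac1{2z}$ for $y\ge2\log z+C$. Keeping only $1-\frac1z<\zeta<1-\frac1{2z}$ in the integral, we get
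\begin{equation}\label{Jlow}
\J(-z)\ge c\,z^{-3}e^{-z}.
\end{equation}

The next lemma relates the position of an approximate layer to its outgoing flux.

\begin{lemm}\label{static}
There are constants $c,C>0$ with the following properties.

\noindent(a) Let $f$ be a $\delta$-layer with position $X$, and assume that $\kappa=e^{-X/2}+\delta\le ch^4$. Then $|u^--\beta_X|\le C\kappa^{1/25}{\bf 1}_{\{y\ge X/2\}}$.

\noindent(b) If $X\ge C$, $\eta\le c(h/X)^5$ and $|\beta-\beta_X|\le\eta{\bf 1}_{\{y\ge X/2\}}$, then $\Lambda[\beta]$ is within a factor $2$ of $h^2\J(-X/h)$.
\end{lemm}
\noindent{\bf Proof.} For $y<X/2$, Lemma \ref{thin} gives $J^-\le2\kappa$. Thus $\rho^-\le C\sqrt\kappa<J^+\le\rho^+$, and $u^-=0$. Also $\beta_X=0$ there, since $X\geq 2y_1$ for $c$ small. To prove (a), it remains to consider $y\ge X/2$. Write $G_h=G^{0,h}$.

\step{(i) Each $f(y)$ is close to a value of $G_h$.} For $z\in\R$, let $p=f-G_h(\cdot-z)$ and $D=\|p\|-|\int p\,d\xi|\ge0$. Up to the residual, $\frac d{dy}\int\xi|p|\,d\xi\le-D$. The integral $\int\xi|p|\,d\xi$ vanishes at infinity. It is $O(\kappa)$ at $y=X/2$, by Lemma \ref{thin} and because $M(h)-G_h$ is nonnegative with zero flux. Hence $\int_{X/2}^\infty D\,dy\le C\kappa$. The equation and (\ref{bath}) give
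\[
\|p(y)-p(y')\|\le C(|y-y'|+\delta)^{1/2}.
\]
Averaging over $(y,y+\kappa^{2/3})$, we get $D(y)\le C\kappa^{1/3}$ for all $y\ge X/2$ and all $z$. Since $u^2\le h^2+2\delta$, for each $y$ we can choose $z$ such that $|\int p(y)\,d\xi|\le C\kappa^{1/3}$. For this choice, $\|p(y)\|\le C\kappa^{1/3}$.

\step{(ii) A closed equation for $J^-$.} Let $\J_h(y)=h^2\J(y/h)$. The values of $G_h$ are ordered and have the same flux, so
\begin{equation}\label{param}
\|G_h(y)-G_h(y')\|^2\le4\|G_h(y)-G_h(y')\|_*=8|\J_h(y)-\J_h(y')|.
\end{equation}
By (\ref{J}), $\J_h'=\Phi(\J_h)$, where $\Phi(n)\ge\min(n,h^2/2-n)$. Extend $\Phi$ by $0$ outside $(0,h^2/2)$. By (\ref{param}), it is $\frac12$-H\"older uniformly in $h$.

Let $n(y)$ be the primitive of $\min(\rho^+,\rho^-)$ with $n(X)=h^2/4$. It is nondecreasing, and $|n-J^-|\le2\delta$. By (i), $n'=\Phi(n)+O(\kappa^{1/6})$. Set $\tau=\kappa^{1/12}$. On the interval where $\tau\le n\le h^2/2-\tau$, we have $(\J_h^{-1}(n))'=1+O(\tau)$. By (\ref{decay}), this interval has length at most $C\log(1/\tau)$. On it, therefore,
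\[
|n(y)-\J_h(y-X)|\le C\tau\log(1/\tau).
\]
Both functions are monotone with values in $[-3\delta,h^2/2+3\delta]$, so the bound extends to all $y\ge X/2$. It is trivial if $h^2<4\tau$. With (i) and (\ref{param}), we get $\|f(y)-G_h(y-X)\|\le C\kappa^{1/25}$. This proves (a).

\step{(iii) Proof of (b).} We have $\beta_X\le h{\bf 1}_{\{y>X-hy_1\}}$ and $\eta X\le h^2$. Hence
\[
|\Lambda[\beta]-\Lambda[\beta_X]|\le\eta\int_{X/2}^\infty e^{-y/(\beta_X+\eta)}\,dy\le C\eta\,e^{-X/h}.
\]
By (\ref{Jlow}), this is at most $\frac12\Lambda[\beta_X]$ when $c$ is small.\qed

\subsection{A shock near the interface}

We first locate a steady shock.

\begin{lemm}\label{steady}
Let $v<h\le1$ and $j=(h^2-v^2)/2$. For every $u_l\in[v,h]$,
\[
\int_0^\infty\big\|\F(g,-h)-\Sigma^{u_l,-h}_{h\Xi(j/h^2)}\big\|\,dy\le C.
\]
\end{lemm}
\noindent{\bf Proof.} By (\ref{Xi}), $(h-v)h\,\Xi(j/h^2)\le2j\log^+(h^2/4j)\le C$. So we may take $u_l=h$. Let $X$ be the position of the layer. By Lemma \ref{thin} and (\ref{bath}), it is enough to show that $h|X-h\Xi(j/h^2)|\le C$. Recall that $j=\Lambda[u^-]$.

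If $X\ge C_0\log(2/h)$ with $C_0$ large, both parts of Lemma \ref{static} apply. Then (\ref{Xi}) gives $|X/h-\Xi(j/h^2)|\le\log2$.

Otherwise $hX\le C$. By Lemma \ref{thin}, $u\le-h/2$ for $y\ge X+C$. Hence $j\ge ch^2e^{-4(X+C)/h}$, and so $h\Xi(j/h^2)\le4X+C$.\qed

From now on $\eps$ is small, and
\[
\theta=\sqrt\eps,\qquad\lambda=\log(1/\eps),\qquad X_*(h)=\min\Big(2\lambda,\ h\,\Xi(\theta/h^2)+\frac{C_1}h\Big),
\]
with $X_*(0)=2\lambda$. The constant $C_1\ge2$ is fixed in the next lemma. By (\ref{Xi}), $h\Xi(\theta/h^2)\le\lambda/2$, and $X_*$ is $C\lambda^2$-Lipschitz.

We show that a shock beyond $X_*$ moves as if the interface were absent. The lemma is written in the variables $(t/\eps,x/\eps)$, for the equation $\dt\psi+\xi\dy\psi=\M\psi-\psi$.

\begin{lemm}\label{moving}
If $C_1$ is large and $\eps$ is small, the following holds. Let $v/2<h\le1$, $\sigma=(v-h)/2$ and $X_*(h)<2\lambda$. Assume that $X(t)=X(0)+\sigma t$ lies in $[X_*(h),2\lambda]$ for $0\le t\le t_1$, where $t_1\le1/\theta$. Then there is a function $\psi$ on $[0,t_1]\times\R^+$, with incoming trace $g$ and equal to $M(-h)$ for $y>5\lambda$, such that the following are bounded by a constant:
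\begin{itemize}
\item the total mass of its residual;
\item the time integral of its outgoing flux at $y=0$;
\item $\sup_t\int_0^\infty\|\psi(t)-\Sigma^{v,-h}_{X(t)}\|\,dy$.
\end{itemize}
\end{lemm}
\noindent{\bf Proof.} The constants $c,C$ below do not depend on $C_1$. We have $h\ge C_1/(2\lambda)$. By (\ref{Jlow}),
\[
X_1:=X_*-\frac{C_1}{2h}\ge ch\lambda+\frac1h\ge c\sqrt\lambda.
\]
So $e^{-X_1}$ and $\delta_0=e^{-X_*/4}$ are smaller than any negative power of $\lambda$.

\step{(i) Fast shocks.} Let $\Psi$ be equal to $\F(g,v)$ for $y<X_*/2$, to $G^{\sigma,(v+h)/2}(y-X(t))$ for $X_*/2<y<5\lambda$, and to $M(-h)$ beyond. Its outgoing flux is zero. By Lemma \ref{thin} and (\ref{decay}), it is at distance $O(1)$ from $\Sigma^{v,-h}_{X(t)}$, and its residual is at most $C\delta_0$ per unit time. If $|\sigma|\ge\lambda\delta_0$, then $t_1\le2/\delta_0$, and we take $\psi=\Psi$.

\step{(ii) Slow shocks are approximate layers.} Assume that $|\sigma|<\lambda\delta_0$. Let $\phi$ be the exact solution with data $\Psi(0)$ and $g$. By Lemma \ref{kato}, the $L^1$ distance between $\phi(\tau)$ and $\phi(0)$ is at most $\delta\tau$, with $\delta=C\lambda\delta_0$. Since $g$ does not depend on $t$, the contraction shows that $\phi$ is $\delta$-Lipschitz in time for the $L^1$ distance. So each $\phi(t)$ is a $\delta$-layer. Let $\widehat X(t)$ be its position, $u$ its density, and $m(t)=\int_0^{5\lambda}(u+h)\,dy$. By Lemma \ref{thin},
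\begin{equation}\label{mass}
\int_0^{5\lambda}\|\phi(t)-\Sigma^{h,-h}_{\widehat X(t)}\|\,dy\le C,\qquad m(t)=2h\min(\widehat X(t),5\lambda)+O(1).
\end{equation}

\step{(iii) Continuation.} The function $\Delta=m-(v+h)X$ is continuous, and $|\Delta(0)|\le C$. Assume that $|\Delta|\le C_1/2$ on $[0,t_2]$. For $C_1$ large, (\ref{mass}) gives $|\widehat X-X|\le C_1/(2h)$. Thus $X_1\le\widehat X\le3\lambda$ on $[0,t_2]$.

Since $\beta_X$ is nonincreasing in $X$, Lemma \ref{static}(a) gives
\[
u^-\le\beta:=\beta_{X_1}+\eta{\bf 1}_{\{y\ge X_1/2\}},\qquad\eta=Ce^{-c\sqrt\lambda}.
\]
By Duhamel's formula and Lemma \ref{static}(b), the outgoing flux at $y=0$ satisfies
\[
j(t)\le e^{-t}+\Lambda[\beta]\le e^{-t}+2h^2\J(-X_1/h)\le e^{-t}+2\theta.
\]
By Lemma \ref{thin}, $u<0$ for $y\ge4\lambda$. Hence $\phi(t,5\lambda,\xi)\le e^{-t}+e^{-\lambda}$ for $\xi>0$. Lemma \ref{kato} on $(5\lambda,\infty)$ then gives
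\[
\int_0^{t_2}\|\phi(t,5\lambda)-M(-h)\|_*\,dt\le C.
\]
Conservation of mass reads
\[
\Delta'=j(t)-\int\xi\,(\phi(t,5\lambda)-M(-h))\,d\xi.
\]
So $|\Delta|\le C$ on $[0,t_2]$. If $C_1>2C$, all these estimates therefore hold up to $t_1$. We take $\psi=\phi$ for $y<5\lambda$.\qed

\subsection{The upper bound}

We first treat the fluid region with a given incoming datum.

\begin{prop}\label{prophalf}
Let $u^0$ have support in $[0,K]$ and $\TV(u^0)\le K$. Assume that
\begin{equation}\label{gBV}
\int_0^{T+1}\|g(t+\tau)-g(t)\|_*\,dt\le K\tau\qquad\mbox{for }0<\tau<1.
\end{equation}
Let $\phi_\eps$ solve (\ref{bgk}) in $x>0$ with data $M(u^0)$ and $g$, and let $H_\eps$ be its outgoing trace. Let $(u,H)$ be given by Proposition \ref{propfluid}. Then
\[
\sup_{t\le T}\int_0^\infty\|\phi_\eps-M(u)\|\,dx+\int_0^T\|H_\eps-H\|_*\,dt\le C(K,T)\,\theta.
\]
\end{prop}
\noindent{\bf Proof.} Set $N=\lceil1/\theta\rceil$ and $\ell=\eps\lambda$.

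\step{(i) Discrete data.} Let $\G$ consist of the multiples of $1/N$ in $[-1,0]$ and the multiples of $1/N^2$ in $[0,1]$. Average $u^0$ on cells of length $1/N$ and round to multiples of $1/N$. The result $\bar u^0$ has $O(N)$ jumps and total variation $O(1)$. Average $g$ on time intervals of length $1/N$, and increase it slightly, so that the result $\bar g$ has $v(t)\in\G$ and $v(t)>0$. These changes have size $O(\theta)$ in the norms of Lemma \ref{kato}. Moreover $\TV(v^2)\le C$, and by the Cauchy--Schwarz inequality $\TV(v)\le C\sqrt N$.

\step{(ii) Front tracking.} We build a piecewise constant function $w(t,x)$ with values in $\G$, starting from $\bar u^0$. Its downward jumps are called shocks. Its upward jumps are split into fans of rarefaction fronts, each joining two consecutive points of $\G$. The strength of a front is the size of its jump, and its speed is the mean of its two states.

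All fronts lie in $x\ge2\ell$ and move at their speed, with one possible exception. The first front becomes the {\it wall shock} when it is at $2\ell$ with negative speed. It becomes ordinary again when it is at $2\ell$ with nonnegative speed. We denote its right state by $k=-h$. The wall shock also moves at its speed, unless it is at $\eps X_*(h)$ with negative speed. In that case it stays at rest, and we call it {\it stuck}. We add three rules.
\begin{enumerate}
\item At each time $i/N\geq0$, the left state of the wall shock is replaced by the new value of $v$. If there is no wall shock, we insert at $2\ell$ the shock or the fan joining $v$ to the leftmost state.
\item Two neighbouring fronts at distance at most $6\ell$, one of them a shock, are merged. The new front is put at the position of the wall shock if it is involved, and at that of the stronger front otherwise.
\item After each change of its states, the wall shock is moved to $2\ell$ if $k\ge-v/2$. If not, and if it was stuck or lies to the left of the new $\eps X_*(h)$, it is moved to $\eps X_*(h)$.
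\end{enumerate}
The leftmost state is always $v>0$, so a new wall shock is indeed a shock, with $k<-v$. Since rarefaction fronts join consecutive points of $\G$, a merger produces a shock or no front at all. Neighbouring rarefaction fronts move apart.

\step{(iii) Counting.} At most $CN$ shocks are created, and the fronts created have total strength at most $C\sqrt N$. In particular $\TV(w(t))\le C\sqrt N$. All the inserted states are positive. So the successive values of $k$ form a subsequence of the initial list of states, which contains $O(N)$ negative ones. We keep $k(t)$ constant when there is no wall shock, starting from $0$. Then $\TV(k)\le C$, and the wall shock takes part in $O(N)$ mergers.

A wall shock can become ordinary only after a change of its states, and it gets stuck at most once between two such changes. So there are $O(N)$ {\it wall events}, by which we mean the times $i/N$ and the changes of states or status of the wall shock. Each merger removes a front. The construction thus reaches time $T$ in finitely many steps.

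Let us sum the $L^1$ norms of the time jumps of $w$.
\begin{itemize}
\item Rule 1, and the mergers involving a rarefaction front or the wall shock, contribute $C\ell\sqrt N$.
\item A merger of ordinary shocks of strengths $s,s'$ contributes $6\ell\min(s,s')$. It lowers the sum of $\sqrt s$ over all shocks by at least $c\min(s,s')$. This sum receives only $CN^{3/4}$ from the data and Rule 1, by the Cauchy--Schwarz inequality. So these mergers contribute $C\ell N^{3/4}$.
\item In Rule 3, a move to $2\ell$ costs at most $2\ell(v-k)\le6\ell(v+k)$, and $v+k$ was negative when this wall shock appeared. So these moves contribute $C\ell(\TV(v)+\TV(k))$. The other moves contribute $C\eps\lambda^2\,\TV(k)$.
\end{itemize}
The total is $o(\theta)$.

\step{(iv) The approximate solution.} We define $\psi=M(w)$, except in the following regions, which are disjoint.
\begin{itemize}
\item Within distance $\ell$ of an ordinary shock located at $x_i(t)$, we use its profile $G^{\sigma_i,h_i}((x-x_i(t))/\eps)$.
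\item If there is no wall shock, we use $\F(\bar g,v)(x/\eps)$ on $(0,\ell)$.
\item If the wall shock is not stuck, we use on $(0,5\ell)$ the function of Lemma \ref{moving}, restarted at each wall event.
\item If it is stuck, let $j=(h^2-v^2)/2$. We use $\F(g',k)(x/\eps)$ on $(0,5\ell)$. Here $g'=\bar g$ if $j\ge\theta$. Otherwise $g'$ is the multiple of $\bar g$ with incoming flux $(h^2/2-\theta)^+$. In both cases $\|g'-\bar g\|_*\le\theta$.
\end{itemize}
Let $\overline H$ be the outgoing trace of $\F(\bar g,k)$ when the wall shock is stuck, and $0$ otherwise. By (\ref{dissip}) and Lemma \ref{moving}, the traces of $\psi$ differ from $\bar g$ and $\overline H$ by $C(\theta+N\eps)\le C\theta$, after integration in time.

We now bound the residual between events. A rarefaction front of strength $s$ contributes $s^2/4$ per unit time. There are $O(N)$ of them with $s=1/N$, and the others have $s=1/N^2$ and total strength $O(\sqrt N)$. Their sum is $O(\theta)$. By Lemma \ref{thin}, the position of $\F(g',k)$ is at most $\lambda/2$. So cutting off a layer or a profile contributes $Ce^{-\lambda}=C\eps$ per unit time, and there are $O(N)$ cuts. Each of the $O(N)$ uses of Lemma \ref{moving} contributes $C\eps$.

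It remains to sum the time jumps of $\psi-M(w)$. The part attached to an ordinary shock has norm $O(\eps)$. By (\ref{lip}), it changes by $C\ell s$ when the shock absorbs a rarefaction front of strength $s$. All shocks together undergo $O(N)$ other changes. This gives $O(\theta)$.

Set $\bar\jmath=\max(j,\theta)$ when the wall shock is stuck, and $\bar\jmath=\theta$ otherwise. By Lemmas \ref{thin}, \ref{steady} and \ref{moving}, the part of $\psi-M(w)$ attached to the wall is within $C\eps$ of
\[
(M(k)-M(v))\,{\bf 1}_{\{h\Xi(\bar\jmath/h^2)<x/\eps<h\Xi(\theta/h^2)\}}.
\]
By (\ref{Xi}), its jumps add up to at most
\[
C\big(N\eps+\ell\,\TV(v)+\ell\,\TV(k)+\eps\,\TV(\log\bar\jmath)\big).
\]
A stuck period ends only when $j\le0$, or at time $T$. So, except for the last period, the jump of $\bar\jmath$ at the start of a period is at most the variation of $j$ up to its end. Hence $\TV(\bar\jmath)\le C(1+\TV(v^2)+\TV(k))\le C$, and $\eps\,\TV(\log\bar\jmath)\le C\eps/\theta=C\theta$.

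The whole residual has mass $O(\theta)$, and $\psi-M(w)$ is $O(\theta)$ in $L^1$ at each time. Lemma \ref{kato} gives
\begin{equation}\label{half1}
\sup_{t\le T}\int_0^\infty\|\phi_\eps-M(w)\|\,dx+\int_0^T\|H_\eps-\overline H\|_*\,dt\le C\theta.
\end{equation}

\step{(v) Comparison with the limit.} Keep $\eps$ and $w$ fixed, and let $\eps'\to0$. Remove the wall shock from $w$ when it is stuck. The leftmost state $k_0$ is then $k$ at those times, and $v$ at the others. Translate the remaining fronts by $2\sqrt{\eps'}-\eps X_*(|k(t)|)$, so that they lie in $x\ge2\sqrt{\eps'}$. Call $w'$ the result. It is within $C\ell\sqrt N$ of $w$ in $L^1$. The translation adds at most $C\eps\lambda^2\sqrt N+o(1)$ to the sum of the time jumps.

Modify $M(w')$ by using $\F(\bar g,k_0)(x/\eps')$ on $(0,\sqrt{\eps'})$, and the profile at scale $\eps'$ within distance $\sqrt{\eps'}$ of each shock. The number of fronts and events is fixed, so these modifications change the function and its time jumps by $o(1)$ in $L^1$. Between events, the residual comes from the rarefaction fronts, up to $o(1)$. Lemma \ref{kato} therefore gives (\ref{half1}) for $(\phi_{\eps'},H_{\eps'})$, with right side $C\theta+o(1)$. By Proposition \ref{propfluid}, (\ref{half1}) also holds for $(M(u),H)$. We conclude by the triangle inequality.\qed

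\noindent{\bf Proof of Theorem \ref{thrate}(a).} By the finite speed of propagation, we may assume that $f^0=0$ for $|x|>R+T$. For $x<-\tau$, we have $|f(\tau,x,\xi)-f^0(x-\tau\xi,\xi)|\le\tau$. For $x>\tau$, $u(\tau)$ is given by the Cauchy problem with a datum of bounded variation. So $(f,u)(\tau)$ is within $C\tau$ of $(f^0,u^0)$ in $L^1$. By Theorem \ref{thwp}, $(f,u)$ is Lipschitz in time with values in $L^1$.

Let $g$ be the trace of $f$ for $\xi>0$, let $p=f(\cdot+\tau)-f$, and let $T'=T+1$. Integrating along the characteristics with $\xi>0$, we get
\[
\int_0^{T'}\|g(t+\tau)-g(t)\|_*\,dt\le\int_{-T'}^0\|p(0)\|\,dx+2\int_0^{T'}\!\!\int_{-T'}^0\|p\|\,dx\,dt\le C\tau.
\]
So Proposition \ref{prophalf} applies. Define $\psi=f$ for $x<0$, and
\[
\psi=\phi_\eps+e^{-t/\eps}(f^0-\M f^0)\qquad\mbox{for }x>0.
\]
Then $\psi(0)=f^0$. The added term has zero density, so the residual in $x>0$ is $e^{-t/\eps}\xi\dx(f^0-\M f^0)$, of mass $O(\eps)$. The residual on $x=0$ has mass at most $\int_0^T\|H_\eps-H\|_*\,dt+C\eps$. Lemma \ref{kato} on $\R$ and Proposition \ref{prophalf} give the result.\qed

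\subsection{The lower bound}\label{seclow}

\noindent{\bf Proof of Theorem \ref{thrate}(b).} We now take $L=2$. We make a shock oscillate near the interface. The time $T$ below is small and fixed, and the constants do not depend on it.

\step{(i) The left tail of the profile.} Let $y\le-y_1$. Then $G=1$ for $0<\xi<1/2$, and $G(y,\xi)=e^{(y+y_1)/|\xi|}G(-y_1,\xi)$ for $\xi<0$. So $\J$ is log-convex on $(-\infty,-y_1]$, and $\J'/\J$ is bounded there. Since $\int_0^1\xi(1-G)\,d\xi=\J$, we obtain
\begin{equation}\label{tail}
\rho^-=\J'\le C\J,\qquad\|G(y)-M(1)\|\le C\J(y)\qquad\mbox{for }y\le-y_1.
\end{equation}

\step{(ii) An oscillating shock.} Let $G_\pm=G^{\pm\theta,1\pm\theta}$. These profiles have right state $-1$, left state $1\pm2\theta$, and speed $\pm\theta$. Let $Y=\Xi(\theta/2)=O(\lambda)$. Let $Z(t)$ be the $2\theta$-periodic function which rises linearly from $Y$ to $Y+1$ on $(0,\theta)$, and returns linearly on $(\theta,2\theta)$. For $x>0$, set
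\[
\psi(t,x)=G_\pm(x/\eps-Z(t))\qquad\mbox{when }\pm Z'>0.
\]
Since $\eps Z'=\pm\theta$, this is an exact solution between the switching times. By (\ref{decay}), the continuity of translations and dilations in $L^1$, and $\theta Y\to0$, each switch costs $o(\eps)$ in $L^1$. There are at most $T/\theta$ switches, so their total cost is $o(\theta)$.

Let $\Psi(t)=\psi(t,0+)$. By (\ref{tail}), $\|\Psi-M(1)\|\le C\theta$. When $Z'>0$, (\ref{tail}) also shows that the outgoing flux is
\[
\tilde\jmath=\int_{\xi<0}\xi\Psi\,d\xi=(1+O(\theta))\,\J\Big(\frac{-Z}{1+\theta}\Big)\in[c\theta,\theta].
\]
At those times $\int(\xi-\theta)\Psi\,d\xi=\frac12+\theta$. Hence
\begin{equation}\label{super}
\int_{\xi>0}\xi\Psi\,d\xi\ge\tfrac12\qquad\mbox{when }Z'>0.
\end{equation}

\step{(iii) The datum.} Take $f^0=M(-1)$ for $x>0$. For $x<0$, take $f^0(x,\xi)=\Psi(-x/\xi,\xi)$ if $\xi>0$ and $x>-T\xi$, and $f^0=M(1)$ otherwise. Between switches, $\Psi$ is monotone in $t$. So the variation of $f^0$ on $x<0$ is at most $C\theta(1+T/\theta)\le CT$, for $\eps$ small.

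Extend $\psi$ to $x<0$ by free transport, with initial datum $f^0$ and incoming datum $\Psi$. It has no jump across $x=0$ for $t<T$. In $x<0$ it stays within $C\theta T$ of $M(1)$ in $L^1$, so its residual there has mass at most $C\theta T^2$. The initial error in $x>0$ is $O(\eps\lambda)$. By Lemma \ref{kato},
\begin{equation}\label{low1}
\int\|f_\eps(T)-\psi(T)\|\,dx\le C\theta T^2+o(\theta).
\end{equation}

\step{(iv) The limit solution.} The pair $(M(1),-1)$ is a steady solution of the limit problem. By Theorem \ref{thwp}, $f(t)$ stays within $C\theta T$ of $M(1)$ in $L^1$. Hence
\[
r=\int_0^T\!\!\int_{-\infty}^0\|\M f-f\|\,dx\,dt\le C\theta T^2.
\]
Let $g$ and $H$ be the traces of $f$ for $\xi>0$ and $\xi<0$. Integrating $f-\psi$ along characteristics gives
\[
\int_0^T\!\!\int_{\xi>0}\xi|g-\Psi|\le r,\qquad\int_{-2T}^0\|f(T)-\psi(T)\|\,dx\ge\int_0^T\!\!\int_{\xi<0}|\xi||H-\Psi|-r.
\]
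Since $f^0\ge M(-1)$, we have $u\ge-1$. By (\ref{bln}), the outgoing flux of the limit solution satisfies $\|H\|_*\le(\frac12-\int_{\xi>0}\xi g\,d\xi)^+$. By (\ref{super}), its integral over $\{Z'>0\}$ is at most $r$. The integral of $\tilde\jmath$ over the same set is at least $c\theta T/2$. With (\ref{low1}), we get
\[
\int_{-2T}^0\|f_\eps(T)-f(T)\|\,dx\ge\tfrac c2\theta T-C\theta T^2-o(\theta)\ge\tfrac c4T\sqrt\eps,
\]
for all $T\le T_0$ and $\eps\le\eps_0(T)$. This proves the first claim.

\step{(v) A single datum.} Choose $T_n\le T_0$ and $\eps_n\le\min(\eps_0(T_n),2^{-n})$ inductively, with $\omega(\eps_n)\le T_n/n$ and $T_{n+1}\le\eps_nT_n$. Let $f_n^0$ be the datum built above for $(T_n,\eps_n)$. Set $f^0=f^0_n$ on $(-4T_n,-4T_{n+1})$, $f^0=M(1)$ for $x<-4T_1$, and $f^0=M(-1)$ for $x>0$. Then $\TV(f^0)\le C(1+\sum T_n)<\infty$.

On $x>-4T_n$, the data $f^0$ and $f^0_n$ differ by $CT_{n+1}$ in $L^1$. By Lemma \ref{kato} and Theorem \ref{thwp}, for $n$ large,
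\[
E_{\eps_n}(f^0)\ge\tfrac c4T_n\sqrt{\eps_n}-CT_{n+1}\ge\tfrac c8\,n\,\omega(\eps_n)\sqrt{\eps_n}.
\]
This proves the second claim.\qed

\begin{thebibliography}{99}
\bibitem{AKR} B. Andreianov, K. H. Karlsen and N. H. Risebro. A theory of $L^1$-dissipative solvers for scalar conservation laws with discontinuous flux. {\it Arch. Ration. Mech. Anal.} 201 (2011), 27--86.
\bibitem{AS} B. Andreianov and K. Sbihi. Well-posedness of general boundary-value problems for scalar conservation laws. {\it Trans. Amer. Math. Soc.} 367 (2015), 3763--3806.
\bibitem{BLN} C. Bardos, A.-Y. Leroux and J.-C. N\'ed\'elec. First order quasilinear equations with boundary conditions. {\it Comm. Partial Differential Equations} 4 (1979), 1017--1034.
\bibitem{BY} A. Bressan and T. Yang. On the convergence rate of vanishing viscosity approximations. {\it Comm. Pure Appl. Math.} 57 (2004), 1075--1109.
\bibitem{CJLW} F. Coquel, S. Jin, J.-G. Liu and L. Wang. Well-posedness and singular limit of a semilinear hyperbolic relaxation system with a two-scale discontinuous relaxation rate. {\it Arch. Ration. Mech. Anal.} 214 (2014), 1051--1084.
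\bibitem{D} C. M. Dafermos. Polygonal approximations of solutions of the initial value problem for a conservation law. {\it J. Math. Anal. Appl.} 38 (1972), 33--41.
\bibitem{DIV} J. Droniou, C. Imbert and J. Vovelle. An error estimate for the parabolic approximation of multidimensional scalar conservation laws with boundary conditions. {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 21 (2004), 689--714.
\bibitem{DL} F. Dubois and P. LeFloch. Boundary conditions for nonlinear hyperbolic systems of conservation laws. {\it J. Differential Equations} 71 (1988), 93--122.
\bibitem{G} F. Golse. Shock profiles for the Perthame--Tadmor kinetic model. {\it Comm. Partial Differential Equations} 23 (1998), no.~11--12.
\bibitem{HLZ} J. Huang, R. Li and Y. Zhou. Coupling conditions for linear hyperbolic relaxation systems in two-scales problems. arXiv:2207.06639.
\bibitem{JLW} S. Jin, J.-G. Liu and L. Wang. A domain decomposition method for semilinear hyperbolic systems with two-scale relaxations. {\it Math. Comp.} 82 (2013), 749--779.
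\bibitem{KZ} A. Klar and Y. Zhou. Error estimates for hyperbolic scaling limits of linear kinetic models on networks. arXiv:2603.09720.
\bibitem{Kr} S. N. Kruzhkov. First order quasilinear equations in several independent variables. {\it Math. USSR Sb.} 10 (1970), 217--243.
\bibitem{LPT} P.-L. Lions, B. Perthame and E. Tadmor. A kinetic formulation of multidimensional scalar conservation laws and related equations. {\it J. Amer. Math. Soc.} 7 (1994), 169--191.
\bibitem{NOV} A. Nouri, A. Omrane and J.-P. Vila. Boundary conditions for scalar conservation laws from a kinetic point of view. {\it J. Statist. Phys.} 94 (1999), 779--804.
\bibitem{P} B. Perthame. {\it Kinetic formulation of conservation laws.} Oxford University Press, 2002.
\bibitem{PT} B. Perthame and E. Tadmor. A kinetic equation with kinetic entropy functions for scalar conservation laws. {\it Comm. Math. Phys.} 136 (1991), 501--517.
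\bibitem{T} M. Tidriri. Hydrodynamic limit of a B.G.K. like model on domains with boundaries and analysis of kinetic boundary conditions for scalar multidimensional conservation laws. arXiv:math-ph/0401008.
\bibitem{Vtr} A. Vasseur. Strong traces for solutions of multidimensional scalar conservation laws. {\it Arch. Ration. Mech. Anal.} 160 (2001), 181--193.
\bibitem{V} A. Vasseur. Rigorous derivation of the Kinetic/Fluid coupling involving a Kinetic layer on a toy problem. arXiv:0904.4199 (whose numbering we follow). Published as: A rigorous derivation of the coupling of a kinetic equation and Burgers' equation. {\it Arch. Ration. Mech. Anal.} 206 (2012), 1--30.
\end{thebibliography}

\end{document}
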